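\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb Q'}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\suc}{\operatorname{succ}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Strongly meager and strong measure zero sets can coincide]
{Strongly meager and strong measure zero sets can coincide and still be big}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is consistent that the strongly meager sets are exactly the strong
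measure zero sets and that some of them have size continuum. In the model
they form a $\sigma$-ideal closed under Borel images.
\end{abstract}
\maketitle

\section{Introduction}

Give $2^\omega$ coordinatewise addition modulo $2$ and the product measure
$\mu$. We call $X\subseteq 2^\omega$ strongly meager, and write $X\in\SM$,
when no null set $N$ satisfies $X+N=2^\omega$. Replacing null sets by meager
ones gives, by \cite{GMS}, the class $\SN$ of strong measure zero sets. If
$X+N$ is null for all null $N$, then $X$ is null-additive.

The class $\SN$ is a $\sigma$-ideal, and continuous maps
$2^\omega\to2^\omega$ preserve it. Prikry introduced $\SM$ as its dual, and a
basic question has been how far the duality goes. Both properties can fail.

\begin{theorem}\label{neg}
Assume $\CH$.
\begin{enumerate}
\item \cite{BS1} $\SM$ is not an ideal.
\item \cite{BNW} Some continuous $F:2^\omega\to2^\omega$ maps a strongly
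meager set onto $2^\omega$.
\end{enumerate}
\end{theorem}

In the positive direction the following is known.

\begin{theorem}\label{pos}
Each of these statements is consistent with $\ZFC$.
\begin{enumerate}
\item \cite{Ca} $\SM=[2^\omega]^{\le\aleph_0}$.
\item \cite{BS2} $\SM=[2^\omega]^{<\lambda}$ and $2^{\aleph_0}>\lambda$,
for a given regular uncountable $\lambda$.
\item \cite{GKSW} $\SM=\SN=[2^\omega]^{\le\aleph_0}$.
\end{enumerate}
\end{theorem}

Further models without strongly meager sets of size $2^{\aleph_0}$ are built
in \cite{BS3}. Goto \cite{Go} has strengthened (3): consistently, every
uncountable $X$ satisfies $X+E=2^\omega$ for some $F_\sigma$ null set $E$.

In Theorem \ref{pos} the class $\SM$ behaves well because membership in it
depends on cardinality alone. As far as we know, this is so in every model
in which $\SM$ has been shown to be an ideal. We prove that $\SM$ can be an
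ideal, and can even equal $\SN$, without degenerating in this way.

\begin{theorem}\label{intro}
It is consistent with $\ZFC$, with $2^{\aleph_0}=\aleph_2$ or with
$2^{\aleph_0}$ arbitrarily large, that
\begin{enumerate}
\item $\SM=\SN$, and this class consists of the null-additive sets,
\item $\SM$ is closed under unions of $\aleph_1$ sets, algebraic sums and
Borel images,
\item $\SM$ contains a set of size $2^{\aleph_0}$ and omits a set of size
$\aleph_2$.
\end{enumerate}
\end{theorem}

Theorem \ref{neg}(2) is proved in \cite{BNW} from
$\mathsf{cov}(\mathcal N)=2^{\aleph_0}$. This hypothesis implies that $\SM$
contains all sets of size less than $2^{\aleph_0}$ and some set of size
$2^{\aleph_0}$. Theorem \ref{intro} with $2^{\aleph_0}=\aleph_2$ shows that
these two consequences together imply neither part of Theorem \ref{neg}.

The model is obtained from the product of an iteration adding slaloms with a
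side-by-side product of Sacks forcing. The idea that one factor of a product
can make the reals of the other factor small is taken from \cite{BS2}. The
reflection argument follows the pattern of \cite{GJS} and \cite{BS3}. The
main new tool is Theorem \ref{cover}, which extends the covering lemma of
Lorentz \cite{Lo} (see also \cite{EKM}) to non-additive notions of largeness.

\section{Combinatorics}

Let $\Omega$ be a finite set. For $0<a<1$ let $P_a$ be the distribution of a
random subset of $\Omega$ which contains each point independently with
probability $a$. For a family $\cG$ of subsets of $\Omega$ put
$$d(A,\cG)=\min\{|B\setminus A|:B\in\cG\},$$
with $\min\emptyset=\infty$. When $\cG$ is upward closed, this is the least
number of points that must be added to $A$ to get a member of $\cG$.

\begin{definition}
Let $L\in\omega$ and $0<a<1$, with $aL$ a positive integer. A family $\cG$ of
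subsets of $\Omega$ is $(L,a)$-rich if it is upward closed and for every
$c:\Omega\to L$ there is $S\subseteq L$ with $|S|=aL$ and $c^{-1}(S)\in\cG$.
\end{definition}

For example, the sets containing a fixed point form an $(L,1/L)$-rich family.
In \cite{BNW} one looks for a set most of whose translates halve a given
distribution. We need a set all of whose translates are large.

\begin{theorem}\label{cover}
For all $L$ and $a<1/3$ as above there is $M\in\omega$ with the following
property. Let $\Omega$ be a finite abelian group and $\cG$ an upward closed
family of its subsets. Suppose that $\{B:B\setminus Y\in\cG\}$ is
$(L,a)$-rich for every $Y\subseteq\Omega$ with $|Y|\le M$. Then there is
$A\subseteq\Omega$ such that $|A|\le3a|\Omega|$ and $A+z\in\cG$ for all
$z\in\Omega$.
\end{theorem}

The proof uses a concentration inequality. Inequalities of this type, and the
inductive method of proving them, are due to Talagrand \cite{Ta}.

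\begin{lemma}\label{conc}
Let $0<a<b<1$ and $\lambda=1+b-a$. If $|B\setminus A|\ge t$ for all
$A\in\cA$ and $B\in\cB$, then $P_b(\cA)\cdot P_a(\cB)\le\lambda^{-t}$.
\end{lemma}

\begin{proof}
We may assume that $\cB$ is nonempty and upward closed. By Markov's
inequality it suffices to show that
$$P_a(\cB)\cdot\int\lambda^{d(A,\cB)}\,dP_b(A)\le1 .$$
We use induction on $|\Omega|$, the case $\Omega=\emptyset$ being trivial.
Fix $z\in\Omega$. Let $\cB_0$ and $\cB_1$ consist of those
$B\subseteq\Omega\setminus\{z\}$ for which $B\in\cB$ and $B\cup\{z\}\in\cB$
respectively. Let $\pi_0\le\pi_1$ be their $P_a$-probabilities, and define
$v\in[0,b-a]$ by $1+v=\min(\pi_1/\pi_0,\lambda)$.

If $z\in A$ then $d(A,\cB)\le d(A\setminus\{z\},\cB_1)$. If $z\notin A$ then
$d(A,\cB)$ is at most $d(A,\cB_0)$ and at most $1+d(A,\cB_1)$. By the
induction hypothesis the integral is at most
$$\frac b{\pi_1}+(1-b)\min\Big(\frac1{\pi_0},\frac\lambda{\pi_1}\Big)
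=\frac{1+(1-b)v}{\pi_1}.$$
Also $P_a(\cB)=a\pi_1+(1-a)\pi_0\le\pi_1(1+av)/(1+v)$. Finally,
$$(1+(1-b)v)(1+av)\le1+v(1-b+a+v)\le1+v.$$
\end{proof}

If $c:\Omega\to L$ is uniformly random and $|S|=aL$, then $c^{-1}(S)$ has
distribution $P_a$. Hence an $(L,a)$-rich family $\cG$ has
$P_a(\cG)\ge2^{-L}$. For $a<1/3$, Lemma \ref{conc} with $b=2a$ gives
\begin{equation}\label{tail}
P_{2a}\{A:d(A,\cG)\ge t\}\le2^L(1+a)^{-t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{cover}]
Choose $\eta>0$ and then $t_0\in\omega$ such that
$$\sum_{t\ge1}\min\big(\eta,2^L(1+a)^{-t}\big)\le a
\qquad\text{and}\qquad(1+a)^{-t_0}<\eta2^{-L}.$$
Put $M=2^Lt_0$. Let $\cA$ be the family of sets not in $\cG$.

We claim that $P_{2a}(\cA)\le\eta$. Otherwise, by Lemma \ref{conc}, the family
$$\cB=\{B:\forall A\in\cA\ |B\setminus A|\ge t_0\}$$
has $P_a(\cB)<2^{-L}$. So there is $c:\Omega\to L$ such that
$c^{-1}(S)\notin\cB$ whenever $|S|=aL$. For each such $S$ pick $A_S\in\cA$
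with $|c^{-1}(S)\setminus A_S|<t_0$, and let $Y$ be the union of these
differences. Then $|Y|\le M$, and $c^{-1}(S)\setminus Y\subseteq A_S$ is not
in $\cG$ for any $S$. This contradicts the hypothesis.

Now choose $A$ according to $P_{2a}$. By the claim and (\ref{tail}), the
expected value of $d(A,\cG)$ is at most $a$. For $z\in\Omega$ take $R_z$ of
size $d(A+z,\cG)$ with $(A+z)\cup R_z\in\cG$. Every translate of
$$A\cup\bigcup_{z\in\Omega}(R_z-z)$$
belongs to $\cG$. Since $A+z$ has the same distribution as $A$, the expected
size of this set is at most $2a|\Omega|+a|\Omega|$.
\end{proof}

We also need to intersect rich families. It is essential that the factor $3$
below does not depend on $N$.

\begin{lemma}\label{inter}
For all $L$, $a<1/3$ and $N$ there is $L'$ such that the intersection of at
most $N$ many $(L,a)$-rich families on any finite set is $(L',3a)$-rich.
\end{lemma}

\begin{proof}
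Let $L'$ be a multiple of $L$ with $aL'\ge N2^L/a$. Given the families
$\cG_j$ and $c:\Omega\to L'$, put
$\cG_j'=\{S\subseteq L':c^{-1}(S)\in\cG_j\}$. These families are
$(L,a)$-rich on $L'$. Choose $A\subseteq L'$ according to $P_{2a}$. By
(\ref{tail}) the expected value of $d(A,\cG'_j)$ is at most $2^L/a$. Adding
the missing points for every $j$ gives a member of $\bigcap_j\cG'_j$ of
expected size at most $2aL'+N2^L/a\le3aL'$. So $\bigcap_j\cG_j'$ has a member
of size exactly $3aL'$.
\end{proof}

\section{$\ZFC$ result}

The next theorem is not used later, but it shows in the simplest setting how
Theorem \ref{cover} will be applied. For $B\subseteq2^n$ let
$[B]=\{x:x\rest n\in B\}$.

\begin{theorem}
Let $\varphi$ be a submeasure on the clopen subsets of $2^\omega$ with
$\varphi(2^\omega)=1$ and $\lim_n\max_{s\in2^n}\varphi([s])=0$. For every
integer $L>3$ there is a clopen set $A$ such that $\mu(A)\le3/L$ and
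$\varphi(A+z)\ge1/(2L)$ for all $z\in 2^\omega$.
\end{theorem}

\begin{proof}
Take $M$ for $L$ and $a=1/L$, and $n$ such that $\varphi([Y])\le1/2$ whenever
$Y\subseteq2^n$ and $|Y|\le M$. By subadditivity the family
$\{B\subseteq2^n:\varphi([B])\ge1/(2L)\}$ satisfies the hypothesis of Theorem
\ref{cover}.
\end{proof}

As $\varphi=\mu$ shows, making $A$ small has a cost. For the forcing below
this cost can be postponed to arbitrarily high levels of the conditions, so
that it can be paid infinitely often.

\section{The forcing}

Stronger conditions are smaller. The forcing defined here is a variant of the
tree forcings with norms in \cite[Section 7.3]{BJ}.

Fix $f\in\omega^\omega$ with $f(n)>n$ for all $n$, and let
$\Sigma_n=\{\sigma\subseteq2^{f(n)}:|\sigma|\le2^n\}$. A set
$C\subseteq\Sigma_n$ is \emph{$k$-big} if every subset of $2^{f(n)}$ of size
at most $k$ is contained in a member of $C$. Thus $0$-big means nonempty, and
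$\Sigma_n$ is $2^n$-big but not $(2^n+1)$-big. The following are immediate.
\begin{enumerate}
\item[(B1)] If a $kJ$-big set is split into $J$ pieces, one piece is $k$-big.
\item[(B2)] If $C$ is $(k+l)$-big, $v\subseteq 2^{f(n)}$ and $|v|\le l$, then
$\{\sigma\in C:v\subseteq\sigma\}$ is $k$-big.
\end{enumerate}

\begin{definition}
For $h\in\omega^\omega$, a nonempty tree
$T\subseteq\bigcup_n\prod_{i<n}\Sigma_i$ is $h$-big if the set
$\suc_T(t)=\{\sigma:t^\frown\sigma\in T\}$ is $h(|t|)$-big for every
$t\in T$. The forcing $\bT_f$ consists of the trees which are $h$-big for
some $h$ tending to infinity, ordered by inclusion.
\end{definition}

We say that $T$ is $k$-big from level $m$ on if $\suc_T(t)$ is $k$-big
whenever $|t|\ge m$. We write $T_s$ for the nodes of $T$ comparable with $s$.
The generic object is a branch $g\in\prod_n\Sigma_n$. Since levels are
finite, a decreasing intersection of $h$-big trees is $h$-big.

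A forcing $\bP$ has the \emph{Sacks property} if for every $w\ge1$ in the
ground model tending to infinity, and every $y\in\omega^\omega$ in the
extension, there is $S$ in the ground model with $|S(n)|\le w(n)$ and
$y(n)\in S(n)$ for all $n$. By coding initial segments of $y$ one sees that
it suffices to check this for one $w$. The trivial forcing is allowed as
$\bP$ in what follows.

\begin{lemma}\label{one}
Suppose that $\bP$ has the Sacks property, $h$ is bounded, $T\in\bT_f$ is
$h$-big, and $D\subseteq\bT_f\times\bP$ is open and dense below $(T,p)$. Then
there are an $h$-big condition $T'\subseteq T$, $p'\le p$ and $n$ such that
$(T'_t,p')\in D$ for all $t\in T'$ of length $n$.
\end{lemma}

\begin{proof}
Let $k=\max h$. Choose $m$, and $w\ge1$ tending to infinity, such that
$\suc_T(t)$ is $(k+1)w(|t|)$-big whenever $|t|\ge m$. Let $H\ni p$ be
$\bP$-generic. In $V[H]$ call a node $s\in T$ with $|s|\ge m$ \emph{good} if
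there are $p'\in H$, $n$, and a condition $T'\subseteq T_s$ in $V$, $k$-big
from level $|s|$ on, such that $(T'_t,p')\in D$ for all $t\in T'$ of length
$n$. Otherwise call $s$ \emph{bad}.

The number $n$ can always be increased, and $H$ is a filter, so finitely many
witnesses can be joined. Hence a node with a $k$-big set of good successors
is good. For the same reason the lemma follows if all nodes of length $m$ are
good.

Suppose that some $s_0$ of length $m$ is bad. For each bad $s$ choose
$u_s\subseteq2^{f(|s|)}$ of size at most $k$ such that $s^\frown\sigma$ is
bad whenever $u_s\subseteq\sigma\in\suc_T(s)$. For other nodes put
$u_s=\emptyset$. Apply the Sacks property to
$n\mapsto\langle u_s:s\in T,\ |s|=n\rangle$. This gives a sequence
$\langle v_s:s\in T\rangle\in V$ with $u_s\subseteq v_s\subseteq2^{f(|s|)}$
and $|v_s|\le kw(|s|)$. By (B2),
$$T^*=\{t\in T_{s_0}:v_{t\rest n}\subseteq t(n)\text{ for }m\le n<|t|\}$$
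is a condition in $V$. All its nodes of length at least $m$ are bad. Let
$p_1\le p$ force this. In $V$ take $(T',p')\in D$ below $(T^*,p_1)$. Then
$p'$ forces every sufficiently long node of $T'$ to be good, a contradiction.
\end{proof}

\begin{lemma}\label{decide}
Let $s\in T\in\bT_f$, where $T$ is $kJ$-big from level $|s|$ on. Let $\tau$
be a name for an element of a given set of size at most $J$. Then some
condition $T'\subseteq T_s$, $k$-big from level $|s|$ on, decides $\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{one} we may assume that $T=T_s$ and that, for some $n\ge|s|$,
$T_t$ decides $\tau$ for all $t\in T$ of length $n$. Color these nodes by the
decided value. Going down to $s$, use (B1) to give each node a color shared
by a $k$-big set of its successors. Between $s$ and level $n$ keep only the
paths that have the color of $s$.
\end{proof}

For the rest of this section $\langle f_\gamma:\gamma<\delta\rangle$ is a
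sequence in the ground model, and $\bQ_\delta$ is the countable support
iteration of the forcings $\bT_{f_\gamma}$. Outside its support a condition
is read as the full tree.

\begin{definition}
A pattern is a bounded function $e:\delta\times\omega\to\omega$ such that
$\supp(e)=\{\gamma:e_\gamma\ne0\}$ is finite, where
$e_\gamma=e(\gamma,\cdot)$. A condition $q$ is $e$-big if $q\rest\gamma$
forces that $q(\gamma)$ is $e_\gamma$-big, for every $\gamma$.
\end{definition}

We use the same letter for a pattern and its restrictions.

\begin{lemma}\label{iter}
Suppose that $\bP$ has the Sacks property in $V^{\bQ_\gamma}$ for all
$\gamma<\delta$. Let $q$ be $e$-big, and let
$D\subseteq\bQ_\delta\times\bP$ be open and dense below $(q,p)$. Then there
are an $e$-big $q'\le q$, $p'\le p$ and a finite set $K\subseteq\bQ_\delta$,
predense below $q'$, with $K\times\{p'\}\subseteq D$.
\end{lemma}

\begin{proof}
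We use induction on $|\supp(e)|$, for all $\delta$ at once. If $e=0$, take
any $(q',p')\in D$ below $(q,p)$. Otherwise let $\gamma=\max\supp(e)$. In
$V[G_\gamma]$, where $q\rest\gamma\in G_\gamma$, the set
$$\{(T,p'):\exists d\le q\ \ (d,p')\in D,\ d\rest\gamma\in G_\gamma,\
T\subseteq d(\gamma)\}$$
is open and dense below $(q(\gamma),p)$. By Lemma \ref{one}, densely many
$p'\le p$ satisfy:
\begin{quote}
$(*)$ there are an $e_\gamma$-big condition $T'\subseteq q(\gamma)$, a number
$n$, and conditions $d_t\le q$ for $t\in T'$ of length $n$, such that
$(d_t,p')\in D$, $d_t\rest\gamma\in G_\gamma$ and
$T'_t\subseteq d_t(\gamma)$.
\end{quote}
In $V$ consider the pairs $(u,p')\in\bQ_\gamma\times\bP$ for which there is a
finite $K$ with $K\times\{p'\}\subseteq D$ such that $u$ forces $(*)$ with
all $d_t\in K$. They form an open set dense below $(q\rest\gamma,p)$. Apply
the induction hypothesis and take the union of the finitely many sets $K$
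involved. We obtain such a pair $(u,p')\le(q\rest\gamma,p)$ in which $u$ is
$e$-big.

Fix names for the witnesses to $(*)$. Let $q'\rest\gamma=u$ and let
$q'(\gamma)$ name $T'$. For $\xi>\gamma$ let $q'(\xi)$ name the value of
$d_t(\xi)$, where $t$ is the initial segment of length $n$ of the generic
branch at $\gamma$. As $K$ is finite, $q'$ has countable support. It is
$e$-big, it extends $q$, and it forces that the generic filter meets $K$.
\end{proof}

Call $\langle q_i,e_i:i\in\omega\rangle$ a \emph{fusion sequence} if $q_i$ is
$e_i$-big, $q_{i+1}\le q_i$, $e_{i+1}\ge e_i$, and for every
$\gamma\in\bigcup_i\supp(q_i)$ and $k\in\omega$ there is $i$ with
$e_i(\gamma,n)\ge k$ for almost all $n$.

\begin{lemma}\label{tools}
\begin{enumerate}
\item If $q$ is $e$-big, $\gamma<\delta$ and $k\in\omega$, then there are an
$e$-big $q'\le q$ and $m$ such that $q'\rest\gamma$ forces $q'(\gamma)$ to be
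$k$-big from level $m$ on.
\item Every fusion sequence has a lower bound.
\item Let $r\in\bQ_\delta$ and $\supp(e)\subseteq\beta\le\delta$. Suppose
that an $e$-big $u\le r\rest\beta$ forces that there is $d\le r$ with
$d\rest\beta\in\dot G_\beta$ and $d\Vdash\psi$. Then some $e$-big $r'\le r$
forces $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{iter}, with trivial $\bP$, to $q\rest\gamma$ in order to
bound the level from which $q(\gamma)$ is $k$-big. Leave the other
coordinates unchanged.

(2) Let $q(\gamma)$ name $\bigcap_iq_i(\gamma)$. By induction on $\gamma$,
$q\rest\gamma$ is a condition below every $q_i\rest\gamma$. It forces that
$q(\gamma)$ is $h$-big for $h(n)=\sup_ie_i(\gamma,n)$. This function tends to
infinity when $\gamma\in\bigcup_i\supp(q_i)$.

(3) By Lemma \ref{iter} for $\bQ_\beta$, some $e$-big $u'\le u$ forces that
$d$ can be found in a fixed finite list. Let $r'\rest\beta=u'$. From $\beta$
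on let $r'$ follow the first $d$ on the list with
$d\rest\beta\in\dot G_\beta$.
\end{proof}

By (1) and the usual bookkeeping, any $\omega$-sequence of applications of
Lemma \ref{iter} can be arranged into a fusion sequence. Doing this with the
dense sets of a countable elementary submodel, and $\delta=1$, shows that
$\bT_f$ is proper.

\section{Main result}

Assume $\CH$ in $V$, and let $\kappa=\kappa^{\aleph_0}\ge\aleph_2$. Let $\bS$
be the countable support product of $\kappa$ copies of Sacks forcing. It
always denotes the poset computed in $V$. Let
$\langle f_\gamma:\gamma<\omega_2\rangle$ list cofinally often every
$f\in\omega^\omega\cap V$ with $f(n)>n$ for all $n$, and put
$\bQ=\bQ_{\omega_2}$. Let $G\times H$ be $\bQ\times\bS$-generic.

\begin{theorem}\label{main}
The model $V[G\times H]$ has the same cardinals as $V$ and satisfies
$2^{\aleph_0}=\kappa$. In it the following are equivalent for
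$X\subseteq2^\omega$:
\begin{enumerate}
\item $X$ is strongly meager,
\item $X$ has strong measure zero,
\item $X$ is null-additive,
\item $X+E\ne2^\omega$ for every closed null set $E$,
\item $X\subseteq V[G_\alpha\times H]$ for some $\alpha<\omega_2$.
\end{enumerate}
\end{theorem}

We use the following standard facts about proper iterations over a model of
$\CH$ (\cite{Ba1}, \cite[Chapter III]{Sh}). The forcing $\bQ$ has the
$\aleph_2$-cc and a dense subset of size $\aleph_2$. For $\alpha<\omega_2$,
$\CH$ holds in $V[G_\alpha]$, and the quotient $\bQ/G_\alpha$ is equivalent
to the countable support iteration of the remaining iterands, computed in
$V[G_\alpha]$. No new reals appear at stages of uncountable cofinality.

We also use fusion in $\bS$ (\cite{Ba2}). For a finite $F\subseteq\kappa$ and
$j\in\omega$, the first $j$ splittings on the coordinates in $F$ divide
$p\in\bS$ into conditions $p*\rho$, for $\rho:F\to2^j$, which are predense
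below $p$. Write $p'\le_{F,j}p$ if $p'*\rho\le p*\rho$ for all $\rho$. For
every $u\le p*\rho$ there is $p'\le_{F,j}p$ with $p'*\rho\le u$. If
$p_{j+1}\le_{F_j,j}p_j$ and the sets $F_j$ increase and cover the supports of
all $p_j$, then the $p_j$ have a lower bound.

Partition $\omega$ into consecutive intervals $I_j$ with $|I_j|=2^{j^2}$.

\begin{lemma}\label{game}
Let $\alpha\le\omega_2$.
\begin{enumerate}
\item Let $(q_0,p)\in\bQ_\alpha\times\bS$. Suppose that at each step
$i\in\omega$ we are given an open set $D_i$, dense below $(q_i,p)$, which may
depend on our earlier choices. Then we can choose $q_{i+1}\le q_i$,
$p^i\le p$ and a finite $K_i$ predense below $q_{i+1}$, with
$K_i\times\{p^i\}\subseteq D_i$, so that the following holds. The $q_i$ have
a lower bound $q^*$, and there is $p^*\le p$ below which each set
$\{p^i:i\in I_j\}$ is predense.
\item $\bS$ has the Sacks property in $V[G_\alpha]$.
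\item For every $y:\omega\to V$ in $V[G_\alpha\times H]$ there is a sequence
of finite sets $\langle S(j):j\in\omega\rangle\in V$ with $y(j)\in S(j)$ for
all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\alpha$. By (2) for smaller ordinals, Lemma \ref{iter}
applies to $\bQ_\alpha\times\bS$.

For (1) we build a fusion sequence $\langle q_i,e_i\rangle$ with $e_0=0$,
together with conditions $p_{j+1}\le_{F_j,j}p_j$, where $p_0=p$ and the sets
$F_j$ of size $j$ are chosen by bookkeeping. The steps $i\in I_j$ correspond
to the functions $\rho:F_j\to2^j$. At such a step let $\bar p\le_{F_j,j}p_j$
be the current condition. Apply Lemma \ref{iter} to $(q_i,\bar p*\rho)$ and
$D_i$, obtaining $p^i$, $K_i$ and an $e_i$-big extension of $q_i$. Use Lemma
\ref{tools}(1) to get $q_{i+1}$ and $e_{i+1}$ from it. Replace $\bar p$ by a
$\le_{F_j,j}$-extension whose $\rho$-part is below $p^i$. The condition
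reached at the end of $I_j$ is $p_{j+1}$. Lower bounds of the two sequences
are as required.

For (2) and (3) let $D_i$, for $i\in I_j$, consist of the conditions deciding
$\dot y(j)$. Then $(q^*,p^*)$ leaves finitely many possible values for
$\dot y(j)$. Moreover, if $q^*\in G_\alpha$, then over $V[G_\alpha]$ each
$p^i$ with $i\in I_j$ decides $\dot y(j)$. So $p^*$ leaves at most $|I_j|$
values.
\end{proof}

By (3), $\aleph_1$ is preserved and $\omega^\omega\cap V$ is dominating. By
$\CH$ and the $\Delta$-system lemma $\bS$ is $\aleph_2$-Knaster, so
$\bQ\times\bS$ has the $\aleph_2$-cc. Hence all cardinals are preserved, and
every real lies in some $V[G_\alpha\times H]$ with $\alpha<\omega_2$. By (3)
again, every real has a name built from countably many members of a fixed
dense set of size $\kappa$. As $H$ adds $\kappa$ reals,
$2^{\aleph_0}=\kappa$.

Let $g_\gamma$ be the generic branch added at stage $\gamma$.

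\begin{lemma}\label{capture}
If $x\in2^\omega\cap V[G_\gamma\times H]$, then
$x\rest f_\gamma(n)\in g_\gamma(n)$ for almost all $n$.
\end{lemma}

\begin{proof}
By the product lemma, $g_\gamma$ is generic over $V[G_\gamma\times H]$ for
the forcing $\bT_{f_\gamma}$ of $V[G_\gamma]$. Let $T$ be a condition. In
$V[G_\gamma]$ choose $m$, and $w\ge1$ tending to infinity, such that
$\suc_T(t)$ is $2w(|t|)$-big for $|t|\ge m$. By Lemma \ref{game}(2) there is
$v\in V[G_\gamma]$ with
$x\rest f_\gamma(n)\in v(n)\subseteq2^{f_\gamma(n)}$ and $|v(n)|\le w(n)$. By
(B2), the tree $\{t\in T:v(n)\subseteq t(n)\text{ for }m\le n<|t|\}$ is a
condition. It forces the conclusion.
\end{proof}

The remaining ingredient is proved in the next section. Closed sets are
identified with their codes.

\begin{lemma}\label{key}
Suppose that $\alpha<\omega_2$ and that $(q,p)\in\bQ\times\bS$ forces
$\dot x\in2^\omega\setminus V[\dot G_\alpha\times\dot H]$. Then there are
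$(q^*,p^*)\le(q\rest\alpha,p)$ in $\bQ_\alpha\times\bS$ and a
$\bQ_\alpha$-name $\dot E$ for a closed null set with the following property.
For every $q'\le q^*$ in $\bQ_\alpha$ and every $\bQ_\alpha\times\bS$-name
$\dot z$ for a member of $2^\omega$, some common extension of $(q,p)$ and
$(q',p^*)$ forces $\dot x+\dot z\in\dot E$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (1). Each of (1) and (2) implies (4), because closed null
sets are meager.

Assume (5). Every $f\in\omega^\omega$ is dominated by some $f_\gamma$ with
$\gamma\ge\alpha$. So by Lemma \ref{capture}, for every $f$ there are sets
$\sigma_n\subseteq2^{f(n)}$ such that
$$|\sigma_n|\le2^n\qquad\text{and}\qquad
\forall x\in X\ \forall^\infty n\ \ x\rest f(n)\in\sigma_n.$$
Given positive numbers $\varepsilon_i$, choose $f$ with
$2^{-f(n)}<\varepsilon_i$ for $2^n\le i<2^{n+1}$. The sets $[s]$ for
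$s\in\bigcup_n\sigma_n$ cover $X$, which proves (2). Given a null set $N$,
choose $f$ and $C_n\subseteq2^{f(n)}$ with $\mu([C_n])\le4^{-n}$ and
$N\subseteq\limsup_n[C_n]$. Then $X+N\subseteq\limsup_n[C_n+\sigma_n]$, which
is null. This proves (3).

Finally, work in $V$ below a condition forcing that $\dot X$ satisfies (4).
For $\beta<\omega_2$ fix $\bQ_\beta$-names $\dot E^\beta_\xi$, $\xi<\omega_1$,
which enumerate the closed null sets of $V[\dot G_\beta]$. Choose nice names
$\dot z^\beta_\xi$ for reals outside $\dot X+\dot E^\beta_\xi$. By the
$\aleph_2$-cc there is $\alpha<\omega_2$ of cofinality $\omega_1$ such that
$\dot z^\beta_\xi$ is a $\bQ_\alpha\times\bS$-name for all $\beta<\alpha$ and
$\xi<\omega_1$.

Suppose that some $(q,p)$ forces
$\dot x\in\dot X\setminus V[\dot G_\alpha\times\dot H]$. Take $q^*$, $p^*$
and $\dot E$ from Lemma \ref{key}. Some $q'\le q^*$ forces
$\dot E=\dot E^\beta_\xi$ for particular $\beta<\alpha$ and $\xi$. By the
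lemma, a further extension forces
$\dot x+\dot z^\beta_\xi\in\dot E^\beta_\xi$. This contradicts the choice of
$\dot z^\beta_\xi$. So (5) holds with this $\alpha$.
\end{proof}

Theorem \ref{intro} follows. Condition (5) is preserved by unions of
$\aleph_1$ sets and by sums. It is preserved by Borel images because every
Borel function is coded in some $V[G_\alpha\times H]$. The set
$2^\omega\cap V[H]$ satisfies (5) and has size $\kappa$. Since
$\mu([g_\gamma(n)])\le1/2$, Lemma \ref{capture} implies that
$g_\gamma\notin V[G_\gamma\times H]$. So a set of $\aleph_2$ reals coding the
branches $g_\gamma$ fails (5).

\section{Proof of Lemma \ref{key}}

We first show that richness passes from the extension to the ground model,
using only $e$-big conditions. In the next lemma $\bQ_\delta$ is any
iteration as in Section 4.

\begin{lemma}\label{rich}
Let $q\in\bQ_\delta$ be $e$-big and $l=|\supp(e)|$. Let $L$ and $a$ be given,
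with $3^la<1$. There are $L'$, a pattern $e^+\ge e$ and an $e^+$-big
$q^+\le q$ with the following property. Suppose that $\Omega$ is finite,
$r\le q^+$ is $e^+$-big, and $r$ forces that $\dot\cG$ is an $(L,a)$-rich
family on $\Omega$. Then
$$\{B\subseteq\Omega:\text{ some $e$-big $r'\le r$ forces }B\in\dot\cG\}$$
is $(L',3^la)$-rich.
\end{lemma}

\begin{proof}
We use induction on $l$, for all $\delta$ at once. If $l=0$, take $L'=L$,
$e^+=e$ and $q^+=q$. Every condition is then $e$-big, and for each coloring
some extension of $r$ decides a suitable set $S$.

Let $l>0$, $\gamma=\max\supp(e)$ and $k=\max e$. By Lemma \ref{tools}(1) we
may assume that $q(\gamma)$ is forced to be $k2^L$-big from a fixed level $m$
on. Let $N$ be the number of nodes of length $m$ in the full tree of
$\bT_{f_\gamma}$. Let $L_1$ be given by Lemma \ref{inter} for $L$, $a$ and
$N$. Apply the induction hypothesis in $\bQ_\gamma$ to $q\rest\gamma$, $L_1$
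and $3a$. This gives $L'$, and it gives $e^+$ and $q^+$ below $\gamma$. Put
$e^+(\gamma,n)=k2^L$ for $n\ge m$. Elsewhere let $e^+$ agree with $e$, and
$q^+$ with $q$.

Let $r$ and $\dot\cG$ be given. In $V[G_{\gamma+1}]$, below
$r\rest(\gamma+1)$, the family
$$\cG'=\{B:\exists d\le r\ \ d\rest(\gamma+1)\in G_{\gamma+1}
\text{ and }d\Vdash B\in\dot\cG\}$$
is $(L,a)$-rich by genericity.

Next work in $V[G_\gamma]$, below $r\rest\gamma$. For $s\in r(\gamma)$ of
length $m$, let $\cG_s$ consist of the sets forced into $\cG'$ by a condition
$T\subseteq r(\gamma)_s$ which is $k$-big from level $m$ on. There are at
most $2^L$ sets $S\subseteq L$, so $\cG_s$ is $(L,a)$-rich by Lemma
\ref{decide}. Hence $\cG''=\bigcap_s\cG_s$ is $(L_1,3a)$-rich. If
$B\in\cG''$, the union of the witnessing trees is an $e_\gamma$-big extension
of $r(\gamma)$ forcing $B\in\cG'$.

Return to $V$. By the induction hypothesis, the sets forced into $\cG''$ by
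$e$-big extensions of $r\rest\gamma$ form an $(L',3^la)$-rich family. For
such a set $B$, append to that extension a name for the tree just described.
Lemma \ref{tools}(3) with $\beta=\gamma+1$ then gives an $e$-big $r'\le r$
forcing $B\in\dot\cG$.
\end{proof}

Fix $\alpha<\omega_2$. Let $W=V[G_\alpha]$, and let $\bR$ be the iteration of
$\bT_{f_\gamma}$, $\alpha\le\gamma<\omega_2$, computed in $W$. By Lemma
\ref{game}(2), Lemma \ref{iter} applies in $W$ to $\bR\times\bS$.

\begin{lemma}\label{step}
In $W$, suppose that $r\in\bR$ is $e$-big and that $(r,p)$ forces
$\dot x\in2^\omega\setminus W[\dot H]$. Let $0<\varepsilon\le1$ and $m\ge1$.
Then there are $p'\le p$, $n\in\omega$ and a clopen set $A$ with
$\mu(A)\le\varepsilon$ such that, for every $Z\subseteq2^n$ with $|Z|\le m$,
some $e$-big $r'\le r$ satisfies
$$(r',p')\Vdash\dot x+[Z]\subseteq A.$$
\end{lemma}

\begin{proof}
The conclusion persists when $n$ is increased or $p'$ is extended. It
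suffices to treat $m=1$. Indeed, suppose that we have the conclusion for $m$
and $\varepsilon/2$, witnessed by $t$ conditions $r'$. Apply the case $m=1$
with $\varepsilon/(2t)$ to each of them in turn, extending $p'$ each time.
The union of all the clopen sets obtained works for $m+1$.

Let $l=|\supp(e)|$, choose $L>3^{l+1}/\varepsilon$, and put $a=3^l/L$. Apply
Lemma \ref{rich} to $r$, $L$ and $1/L$, obtaining $L'$, $e^+$ and $r^+$. Let
$M$ be given by Theorem \ref{cover} for $L'$ and $a$.

We claim that there are $p'\le p$ and $n$ such that, for every
$Y\subseteq2^n$ with $|Y|\le M$, some $e^+$-big $r_Y\le r^+$ satisfies
\begin{equation}\label{avoid}
(r_Y,p')\Vdash\dot x\rest n\notin Y.
\end{equation}
To see this, let $H\ni p$ be $\bS$-generic over $W$, and let
$y_1,\dots,y_M\in2^\omega\cap W[H]$. It is forced that $\dot x$ differs from
each $y_j$. Apply Lemma \ref{iter} to a name for the least level at which all
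these differences are visible. By genericity of $H$, there are $n'$,
$p''\in H$ and an $e^+$-big $r''\le r^+$ such that $(r'',p'')$ forces
$\dot x\rest n'$ to differ from each of the strings $y_j\rest n'$. The same
witnesses serve for all tuples in a neighborhood of $(y_1,\dots,y_M)$. By
compactness of $(2^\omega)^M$ in $W[H]$, finitely many witnesses serve for
all tuples. Let $n$ be the largest of the numbers $n'$, and let $p'\in H$
extend $p$ and all the conditions $p''$. The resulting assertion about $p'$
and $n$ is a statement of $W$, so the claim is proved.

Apply Lemma \ref{iter} once more for each $Y$, extending $r_Y$ and $p'$. We
may then assume that there are $\bR$-names $\tau_Y$ for elements of $2^n$
with $(r_Y,p')\Vdash\dot x\rest n=\tau_Y$. By (\ref{avoid}), $r_Y$ forces
$\tau_Y\notin Y$. Put
$$\cG=\{B\subseteq2^n:(r',p')\Vdash\dot x\rest n\in B
\text{ for some $e$-big }r'\le r\}.$$
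The family $\{B:\tau_Y\in B\}$ is forced to be $(L,1/L)$-rich. By the choice
of $e^+$ and $r^+$, the sets $B$ such that some $e$-big extension of $r_Y$
forces $\tau_Y\in B$ form an $(L',a)$-rich family. Each of them satisfies
$B\setminus Y\in\cG$.

Theorem \ref{cover} now gives $B\subseteq2^n$ with
$\mu([B])\le3a<\varepsilon$ and $B+u\in\cG$ for every $u\in2^n$. Take
$A=[B]$.
\end{proof}

Let $(q,p)$ and $\dot x$ be as in Lemma \ref{key}. The fusion in $\bS$ has to
take place in $V$. So we carry out the construction of Lemma \ref{game}(1),
starting from $(q\rest\alpha,p)$, and choose $\bQ_\alpha$-names along the
way. They name numbers $n_i$, clopen sets $A_i$, and conditions
$r_\nu\in\bR$ with patterns $e_\nu$, for
$$\nu\in\Lambda_i=\prod_{k<i}[2^{n_k}]^{\le k+1},\qquad i\in\omega.$$
Let $r_\emptyset$ name the condition corresponding to
$q\rest[\alpha,\omega_2)$, and let $e_\emptyset=0$. With each $r_\nu$ we fix
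a name for an enumeration of its support in type at most $\omega$. The
condition $q_{i+1}$ will force the following, for all $\nu\in\Lambda_i$ and
all $Z\subseteq2^{n_i}$ with $|Z|\le i+1$:
\begin{enumerate}
\item $r_{\nu^\frown Z}\le r_\nu$, $e_{\nu^\frown Z}\ge e_\nu$, and
$r_{\nu^\frown Z}$ is $e_{\nu^\frown Z}$-big,
\item if $k\le i$ and $\gamma$ is among the first $i$ members of
$\supp(r_{\nu\rest k})$, then $e_{\nu^\frown Z}(\gamma,n)\ge i$ for almost
all $n$,
\item $\mu(A_i)\le2^{-i}$ and
$(r_{\nu^\frown Z},p^i)\Vdash\dot x+[Z]\subseteq A_i$.
\end{enumerate}

Suppose that we have reached step $i$, and work in $W$ with
$q_i\in G_\alpha$. Apply Lemma \ref{step} in turn to each $r_\nu$,
$\nu\in\Lambda_i$, with $m=i+1$ and $\varepsilon=2^{-i}/|\Lambda_i|$. Take
the union of the clopen sets, and use Lemma \ref{tools}(1) to secure (2).
This shows that the conditions $p'$ for which objects satisfying (1)--(3)
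exist, with $p'$ in place of $p^i$, form an open set dense below $p$.

In $V$ let $D_i$ be the set of pairs $(u,p')$ such that $u$ forces $p'$ into
this set. It is open and dense below $(q_i,p)$. Lemma \ref{game}(1) supplies
$q_{i+1}$ and $p^i$, and $q_{i+1}$ forces that the required objects exist for
$p^i$. Choose names for them. This completes step $i$.

Let $(q^*,p^*)$ be the resulting condition. Let $\dot E$ be a
$\bQ_\alpha$-name which is forced by $q^*$ to equal
$$\bigcap_{j\in\omega}\ \bigcup_{i\in I_j}A_i .$$
This set is closed, and it is null by (3).

Suppose that $q'\le q^*$ and $\dot z$ are given. Take a generic
$G_\alpha\times H$ containing $(q',p^*)$, and let $z$ be the value of
$\dot z$. Since the sequence of names was chosen in $V$, the whole system of
objects $n_i$, $A_i$, $r_\nu$, $e_\nu$ belongs to $W$. By Lemma
\ref{game}(2) there is a sequence $\bar Z=\langle Z_i:i\in\omega\rangle\in W$
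with
$$z\rest n_i\in Z_i\subseteq2^{n_i}\qquad\text{and}\qquad|Z_i|\le i+1.$$
By (1) and (2), $\langle r_{\bar Z\rest i},e_{\bar Z\rest i}:i\in\omega\rangle$
is a fusion sequence in $W$. Let $r\in\bR$ be a lower bound for it.

Force with $\bR$ below $r$ over $W[H]$. This yields a
$\bQ\times\bS$-generic filter over $V$ which contains both $(q,p)$ and
$(q',p^*)$. For every $j$ there is $i\in I_j$ with $p^i\in H$, and then
$x+z\in A_i$ by (3). Thus $x+z\in E$. Some member of the filter below $(q,p)$
and $(q',p^*)$ forces this, and Lemma \ref{key} is proved. \qed

\end{document}
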